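\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CE}{{\mathcal E}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\rank}{\mathrm{rank}}
\renewcommand{\div}{\mathrm{div}}
\DeclareMathOperator{\Spec}{Spec}
\font\cyr=wncyr10 \newcommand{\Sha}{\hbox{\cyr X}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\begin{document}

\title{Reduction of the BSD conjecture over function fields to Mordell--Weil rank zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

Fix a prime $p$. This paper establishes three results.
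\begin{itemize}
\item[(1)] Every smooth projective surface over a finite field carries a pencil of curves whose Jacobian has a finite Mordell--Weil group.
\item[(2)] The Birch and Swinnerton-Dyer (BSD) conjecture for all abelian varieties over all global fields of characteristic $p$ is equivalent to the following assertion: a Jacobian $J$ over $\FF_p(t)$ with $L(J,1)=0$ has at least \emph{one} rational point of infinite order.
\item[(3)] The same assertion is equivalent to the Tate conjecture for divisors over all finitely generated fields of characteristic $p$.
\end{itemize}
Results (2) and (3) are deduced from (1). They are reductions: neither the BSD conjecture nor the Tate conjecture is proved here.

\subsection{Pencils of rank zero}

Let $X$ be a smooth projective surface over a field $k$. A \emph{pencil} on $X$ consists of a birational morphism $X'\to X$ from a smooth projective surface, together with a morphism $X'\to\PP^1_k$ whose generic fiber $C$ is a smooth and geometrically connected curve over $k(t)$. The \emph{Jacobian of the pencil} is the Jacobian of $C$.

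Pencils are the standard way to pass from divisors on surfaces to points on abelian varieties. If all fibers are irreducible, the Shioda--Tate formula shows that the Jacobian has Mordell--Weil rank $\rho(X')-2$, where $\rho$ is the Picard number. So the usual pencils have large rank when $\rho(X)$ is large. Over a finite field, the rank can always be removed.

\begin{thm}\label{pencil main}
Let $k$ be an algebraic extension of $\FF_p$, and let $X$ be a smooth projective surface over $k$. Then $X$ has a pencil whose Jacobian $J$ satisfies
$$J(k(t))\otimes\QQ=0.$$
If $k$ is finite, then $J(k(t))$ is finite and
$$\ord_{s=1}L(J,s)=-\ord_{s=1}\zeta(X,s)-\rho(X).$$
\end{thm}

The Tate conjecture for $X$ predicts that the right-hand side is zero. It is therefore equivalent to the non-vanishing of the single value $L(J,1)$.

\subsection{Reduction of BSD conjecture}

For an abelian variety $A$ over a global field $K$ of characteristic $p$, define the \emph{defect}
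$$d(A)=\ord_{s=1}L(A,s)-\rank\, A(K).$$
It is known that $d(A)\geq0$, and the BSD conjecture is the equality $d(A)=0$. By Kato--Trihan \cite{KT}, who completed work of Artin--Tate, Milne, Schneider and Bauer, this equality is equivalent to the finiteness of $\Sha(A)$, and it implies the formula for the leading coefficient.

The conjecture holds if $L(A,1)\neq0$. It also holds for elliptic curves with a simple zero, where a Heegner point supplies the one point required (cf. Qiu \cite{Qiu}). A zero of order $r$ requires $r$ independent points, and the existence of some of them is not known to imply the existence of the others. The next theorem transfers any missing points to an abelian variety of rank zero.

\begin{thm}\label{transfer main}
Let $A$ be an abelian variety over a global field of characteristic $p$.
\begin{itemize}
\item[(1)] There is a Jacobian $J$ over $\FF_p(t)$ such that $J(\FF_p(t))$ is finite and $\ord_{s=1}L(J,s)\geq d(A)$.
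\item[(2)] There is an abelian variety $B$ over $\FF_p(t)$, with good reduction outside $t=\infty$, such that $B(\overline\FF_p(t))$ is torsion and $\ord_{s=1}L(B,s)\geq d(A)$.
\end{itemize}
\end{thm}

We do not bound the dimensions of $J$ and $B$ in terms of $\dim A$. In particular, the construction does not stay within the class of elliptic curves.

Since Theorem \ref{pencil main} gives an exact order of vanishing, it also applies to partial forms of the conjecture.

\begin{cor}\label{parity main}
Let $k$ be a finite field, and let $A$ be a Jacobian over a global function field with constant field $k$.
\begin{itemize}
\item[(1)] If every Jacobian over $k(t)$ of odd analytic rank has a rational point of infinite order, then $\rank\, A$ and $\ord_{s=1}L(A,s)$ have the same parity.
\item[(2)] If every Jacobian over $k(t)$ of analytic rank one has a rational point of infinite order, then $d(A)\neq1$.
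\end{itemize}
\end{cor}

\subsection{Reduction of Tate conjecture}

For a smooth projective variety $X$ over a finitely generated field of characteristic $p$, the conjecture $T^1(X)$ says that for every prime $\ell\neq p$, the Galois invariants of $H^2(\overline X,\QQ_\ell(1))$ are spanned by classes of divisors.

De Jong and Morrow \cite{Mor} reduced this conjecture over finite fields to surfaces. Ambrosi \cite{Amb} reduced the case of finitely generated fields to that of finite fields; see also Kahn \cite{Kah}. Yuan \cite[Thm. 1.6]{Yua}, whose paper is the starting point of ours, used the positivity of Hodge bundles to reduce further to surfaces with $H^1(X,\CO_X)=0$. His theorem removes the Picard variety, but it does not control the N\'eron--Severi rank. Our main theorem removes that rank on the side of abelian varieties, and reduces it to one on the side of normal surfaces.

\begin{thm}\label{reduction main}
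For a fixed prime $p$, the following are equivalent.
\begin{itemize}
\item[(1)] The BSD conjecture holds for every abelian variety over every global field of characteristic $p$.
\item[(2)] $T^1(X)$ holds for every smooth projective variety $X$ over every finitely generated field of characteristic $p$.
\item[(3)] Every Jacobian $J$ over $\FF_p(t)$ with $L(J,1)=0$ has a rational point of infinite order.
\item[(4)] There is an integer $N\geq1$ such that every Jacobian $J$ over $\FF_p(t)$ with $\ord_{s=1}L(J,s)\geq N$ has a rational point of infinite order.
\item[(5)] Every abelian variety $B$ over $\FF_p(t)$ with good reduction outside $t=\infty$ and with $L(B,1)=0$ has a point of infinite order over $\overline\FF_p(t)$.
\item[(6)] For every normal projective surface $Y$ over $\FF_p$ whose Weil divisor class group has rank one, the pole of $\zeta(Y,s)$ at $s=1$ is simple.
\end{itemize}
\end{thm}

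By (4), any upper bound for the analytic rank of Jacobians depending only on their Mordell--Weil rank would imply the whole BSD conjecture in characteristic $p$.

The construction in Theorem \ref{pencil main} is birational, so it can be applied after Yuan's reduction. Hence in (3) it is enough to consider curves whose smooth projective model $X$ over $\FF_p$ satisfies $H^1(X,\CO_X)=0$.

\subsection{Idea of proofs}

\subsubsection*{Pencils of rank zero}

A Jacobian has rank zero when the components of the fibers, together with one multisection, span the rational Picard group. So we need many curves with a negative definite intersection matrix. One can make a curve negative by blowing up points on it, but this creates a new divisor class, and nothing is gained.

The main step is to make \emph{two} curves negative at the cost of \emph{one} new class. Over a finite field, we can find ample curves $D$ and $D'$, with non-proportional classes, which meet at a single closed point $P$, say of degree $e$. Blow up $r$ times above $P$, always along $D'$. The strict transforms of $D$ and $D'$, together with the first $r-1$ exceptional curves, are negative definite as soon as $re\geq D\cdot D'$ and
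$$D'^2<re<\frac{(D\cdot D')^2}{D^2}.$$
The Hodge index theorem leaves room for such an $r$ when $D'$ is large. Contracting these $r+1$ curves lowers the rank of the class group by one. After finitely many steps the rank is one, and a pencil with a single base point then has the required property.

The auxiliary ideas are borrowed. The projectivity of the contractions is due to Artin \cite{Art}. The use of torsion in the Picard group of a curve to prescribe its intersection with another curve appears there and in Wiegand--Krauter \cite{WK}. The use of a $p$-th power to change a section without changing its differential is familiar from Poonen \cite{Poo}.

\subsubsection*{Reduction of the conjectures}

By Artin--Tate \cite{Tat1}, the defect of the Jacobian of a fibered surface depends only on the function field of the surface. As in \cite{Yua}, we use this comparison in both directions. We realize the given abelian variety as an isogeny factor of a Jacobian, pass to the associated surface, and replace its fibration by the pencil of Theorem \ref{pencil main}.

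\subsection{Notation and terminology}

Varieties, and in particular surfaces, are geometrically integral. A \emph{prime divisor} on a surface is an integral closed subscheme of dimension one; it need not be geometrically integral. A \emph{Jacobian} is the Jacobian of a smooth, projective and geometrically connected curve. Degrees and intersection numbers are taken over the base field, and $\rho(X)$ is the rank of $\Pic(X)$ modulo numerical equivalence.

For a scheme $Z$ of finite type over $\FF_p$ and an abelian variety $A$ over a global function field $K$, put
$$\zeta(Z,s)=\prod_{x}(1-q_x^{-s})^{-1},\qquad
L(A,s)=\prod_v\det\bigl(1-q_v^{-s}\mathrm{Fr}_v\mid H^1(A_{\overline K},\QQ_\ell)^{I_v}\bigr)^{-1}.$$
Here $x$ runs over closed points and $v$ over places. The numbers $q_x$ and $q_v$ are the orders of the residue fields, $I_v$ is the inertia group, and $\mathrm{Fr}_v$ is the geometric Frobenius. We write $\rank\,A$ for $\rank\,A(K)$.

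\section{Pencils of rank zero}\label{section pencil}

This section constructs the pencil of Theorem \ref{pencil main}. Its $L$-function is treated in \S\ref{section proofs}. Throughout the section, $k$ is an algebraic extension of $\FF_p$, and $X$ is a smooth projective surface over $k$.

\subsection{Negative configurations}

We use three known facts.
\begin{itemize}
\item[(a)] A numerically trivial line bundle on a smooth projective variety over $k$ is torsion. Indeed, such bundles are parametrized by a group scheme of finite type, whose $\overline\FF_p$-points are all torsion. Thus $\Pic(X)_\QQ$ has dimension $\rho(X)$, and by the Hodge index theorem its intersection form has signature $(1,\rho(X)-1)$.
\item[(b)] A nef and big line bundle on $X$ is semiample. Over $\overline\FF_p$ this goes back to Artin \cite[Thm. 2.9]{Art}; see Keel \cite[Cor. 0.3]{Kee}. Semiampleness descends to $k$.
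\item[(c)] Let $V\subset\PP^N_k$ be a projective variety of positive dimension, smooth outside a finite set $\Sigma$ of closed points. In every sufficiently large degree, there is a hypersurface which avoids $\Sigma$ and meets $V$ in a smooth divisor. This is Bertini's theorem if $k$ is infinite, and Poonen's theorem \cite[Thm. 1.2]{Poo} if $k$ is finite.
\end{itemize}

A \emph{negative configuration} on $X$ is a finite set $\CE$ of prime divisors whose intersection matrix is negative definite. The empty set is allowed. Its \emph{corank} is
$$c(X,\CE)=\rho(X)-\#\CE=\dim\CE^\perp\geq1,$$
where $\CE^\perp$ is the orthogonal complement of $\CE$ in $\Pic(X)_\QQ$.

\begin{lem}\label{contraction}
Let $\CE$ be a negative configuration on $X$. There is a birational morphism $\phi:X\to Y$ onto a normal projective surface which contracts exactly the prime divisors in $\CE$. The space $\CE^\perp$ is spanned by pull-backs of ample line bundles on $Y$.
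\end{lem}

\begin{proof}
Let $H$ be an ample divisor on $X$, and let $H^*$ be its orthogonal projection to $\CE^\perp$. Write $H^*=H+Z_+-Z_-$, where $Z_+$ and $Z_-$ are effective $\QQ$-divisors supported on $\CE$ with no common component. Then
$$0=H^*\cdot Z_-=H\cdot Z_-+Z_+\cdot Z_-+(-Z_-^2).$$
All three terms are non-negative, so $Z_-=0$. It follows that $H^*$ has positive degree on every prime divisor outside $\CE$, and that $(H^*)^2=H^*\cdot H\geq H^2>0$. Hence $H^*$ is nef and big.

By (b), a multiple of $H^*$ is the pull-back of an ample line bundle under a birational morphism $\phi:X\to Y$, with $Y$ normal and projective. The contracted prime divisors are exactly those in $\CE$. Since $\phi_*\CO_X=\CO_Y$, the rigidity lemma shows that $\phi$ is determined by the curves it contracts. So $\phi$ is independent of $H$. Ample classes span $\Pic(X)_\QQ$, and therefore the classes $H^*$ span $\CE^\perp$.
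\end{proof}

\subsection{Curves meeting at one point}\label{section contact}

Fix a negative configuration $\CE$ and its contraction $\phi:X\to Y$. Let $\Sigma\subset Y$ be the finite image of the divisors in $\CE$. Then $\phi$ is an isomorphism over $Y-\Sigma$, and we view $Y-\Sigma$ as an open subset of $X$.

By (c), we can choose a smooth very ample Cartier divisor $D$ on $Y$ which avoids $\Sigma$. An ample divisor on a normal projective surface is connected, so $D$ is geometrically connected. Let $\sigma\in H^0(Y,\CO(D))$ be an equation of $D$. Fix a closed point $P\in D$, and put $e=[k(P):k]$.

\subsubsection*{The second curve}

\begin{lem}\label{contact}
Let $L$ be an ample line bundle on $Y$. There are arbitrarily large integers $n$ and sections $w\in H^0(Y,L^n)$ such that $D'=\div(w)$ has the following properties.
\begin{itemize}
\item[(1)] $D'$ avoids $\Sigma$ and is regular at $P$, and $D'|_D=mP$ for some $m\geq2$.
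\item[(2)] $D'$ is a prime divisor, and $H^0(D',\CO_{D'})=k$.
\item[(3)] If $L=\CO(D)$, then the differential of $f=w/\sigma^n$ has only finitely many zeros on $Y-(D\cup\Sigma)$.
\end{itemize}
\end{lem}

\begin{proof}
By (a) applied to $D$, there are positive integers $a,b$ with $L^a|_D\simeq\CO_D(bP)$. Take $n=pn_1$, where $n_1$ is a large multiple of $a$. By Serre vanishing, every section of $L^{n_1}$ or of $L^n(-D)$ over the reduced subscheme $D\sqcup\Sigma$ extends to $Y$. We can therefore choose
\begin{itemize}
\item $v\in H^0(Y,L^{n_1})$, with no zero on $\Sigma$, such that $\div(v|_D)=(n_1b/a)P$;
\item $u\in H^0(Y,L^n(-D))$, vanishing on $\Sigma$, such that $u(P)\neq0$.
\end{itemize}
If $L=\CO(D)$, we also require $u|_D$ to have only simple zeros. This is possible by (c), applied in degree $n-1$ to the curve $D$ embedded by $\CO(D)|_D$ and to the set $\{P\}$. Put
$$w=v^p+\sigma u.$$

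The section $w$ agrees with $v^p$ on $D\sqcup\Sigma$. So $D'$ avoids $\Sigma$, and $D'|_D=mP$ with $m=nb/a\geq2$. In a local trivialization at $P$, we have $v^p\in\mathfrak m_P^2$ and $\sigma u\notin\mathfrak m_P^2$. Hence $D'$ is regular at $P$, which proves (1).

Every component of $D'$ meets the ample divisor $D$, and so passes through $P$. By regularity at $P$, there is just one component, and it has multiplicity one. The divisor $D'$ is geometrically reduced because $k$ is perfect, and geometrically connected because it is ample. This proves (2).

For (3), take a closed point $z\in D$ and trivialize $\CO(D)$ near $z$. Since $p$ divides $n$,
$$df=\sigma^{-n}(u\,d\sigma+\sigma\,du).$$
If $u(z)\neq0$, the form in parentheses is nonzero at $z$. If $u(z)=0$, then $\sigma$ and $u$ generate $\mathfrak m_z$. As $k$ is perfect, $d\sigma$ and $du$ are then a basis of $\Omega^1_{Y/k}$ near $z$, and the form has an isolated zero at $z$. Thus the closure of a curve of zeros of $df$ cannot meet $D$. Since $D$ is ample, there is no such curve.
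\end{proof}

\subsubsection*{Blowing up along the second curve}

Let $D'$ be as in Lemma \ref{contact}, and regard $D$ and $D'$ as divisors on $X$. They are disjoint from the members of $\CE$, and $D\cdot D'=me$. For an integer $r\geq m$, form the sequence
$$X_r\longrightarrow X_{r-1}\longrightarrow\cdots\longrightarrow X_0=X,$$
where $X_i\to X_{i-1}$ blows up the unique point $P_i$ above $P$ on the strict transform of $D'$. Each $P_i$ has residue field $k(P)$. The surface $X_r$ is smooth, and $\rho(X_r)=\rho(X)+r$.

Let $F_i$ be the total transform on $X_r$ of the $i$-th exceptional divisor, and put $F=F_1+\cdots+F_r$. The $F_i$ are orthogonal to each other and to $\Pic(X)$, and $F_i^2=-e$. The prime divisors above $P$ are
$$G_i=F_i-F_{i+1}\quad(1\leq i<r)\qquad\text{and}\qquad F_r.$$

Choose regular parameters $x,y$ at $P$ such that $y$ is an equation of $D'$. Since $D$ is regular and has contact order $m\geq2$ with $D'$, its equation has the form $\alpha y+\beta x^m$ with units $\alpha,\beta$. Regular parameters at $P_{i+1}$ are $x$ and $y/x^i$. So the strict transforms of $D$ pass simply through $P_1,\dots,P_m$, and through no later center. Writing $D,D'$ also for the pull-backs, the strict transforms on $X_r$ are
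\begin{equation}\label{strict}
\widetilde D=D-(F_1+\cdots+F_m),\qquad \widetilde D'=D'-F.
\end{equation}

Finally, consider the ideal sheaf which equals $(y,x^r)$ at $P$ and is trivial elsewhere. On the two charts of the first blow-up, it becomes $x\cdot(y/x,x^{r-1})$ and $(y)$. By induction,
\begin{equation}\label{ideal}
(y,x^r)\,\CO_{X_r}=\CO_{X_r}(-F).
\end{equation}

\subsection{The contraction process}

\begin{pro}\label{corank}
There are a birational morphism $X'\to X$ of smooth projective surfaces over $k$ and a negative configuration $\CE'$ on $X'$ with $c(X',\CE')=1$.
\end{pro}

\begin{proof}
We start from the empty configuration and argue by induction on the corank. It suffices to show that a negative configuration $\CE$ with $c(X,\CE)\geq2$ gives rise to one of corank $c(X,\CE)-1$ on a blow-up of $X$.

Choose $Y$, $D$ and $P$ as in \S\ref{section contact}. Since $\dim\CE^\perp\geq2$, Lemma \ref{contraction} provides an ample line bundle $L$ on $Y$ whose class in $\Pic(X)_\QQ$ is not proportional to $D$. By the Hodge index theorem,
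$$0<L^2<\frac{(D\cdot L)^2}{D^2}.$$
Take $D'\in|L^n|$ as in Lemma \ref{contact}. The interval from $n^2L^2$ to $n^2(D\cdot L)^2/D^2$ has length tending to infinity with $n$, while $e$ is fixed. For large $n$ we can therefore find an integer $r$ with
\begin{equation}\label{window}
D'^2<re<\frac{(D\cdot D')^2}{D^2}.
\end{equation}
For large $n$ we also have $re>n^2L^2\geq n(D\cdot L)=me$, so $r\geq m$.

On $X_r$, consider the set
$$\CE'=\CE\cup\{G_1,\dots,G_{r-1}\}\cup\{\widetilde D,\widetilde D'\}.$$
We claim that it is a negative configuration. Each $F_i-\frac1rF$ lies in the span of the $G_j$. By \eqref{strict}, the class
$$\xi=D-\frac mrF$$
is congruent to $\widetilde D$ modulo this span. We may thus replace $\widetilde D$ by $\xi$ when testing negative definiteness.

We have $F^2=-re$ and $G_i\cdot F=0$. Moreover,
$$\xi\cdot\widetilde D'=D\cdot D'+\frac mrF^2=me-me=0.$$
So the four blocks $\CE$, $\{G_1,\dots,G_{r-1}\}$, $\{\xi\}$ and $\{\widetilde D'\}$ are mutually orthogonal. The first is negative definite by hypothesis. The second consists of independent vectors in the negative definite span of the $F_i$. For the last two, \eqref{window} gives
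$$\xi^2=D^2-\frac{(D\cdot D')^2}{re}<0,\qquad \widetilde D'^2=D'^2-re<0.$$
This proves the claim.

The Picard number has increased by $r$, and the configuration has gained $r+1$ members. Hence $c(X_r,\CE')=c(X,\CE)-1$.
\end{proof}

\subsection{A pencil with one base point}\label{section one point}

We now construct the pencil of Theorem \ref{pencil main}. By Proposition \ref{corank}, we may assume that $X$ has a negative configuration $\CE$ of corank one. Choose $Y$, $D$ and $P$ as in \S\ref{section contact}, and apply Lemma \ref{contact} with $L=\CO(D)$.

The sections $w$ and $\sigma^n$ of $\CO(nD)$ have $P$ as their only common zero, and there they generate the ideal $(y,x^{mn})$. Take $r=mn$. By \eqref{ideal}, the function $f=w/\sigma^n$ defines a morphism
$$\pi:X_r\longrightarrow\PP^1_k,$$
whose scheme-theoretic fiber over $0$ is $D'-F=\widetilde D'$. The divisors $\widetilde D$ and $G_i$, and the members of $\CE$, have intersection number zero with $\widetilde D'$. So they are all vertical. On the other hand, $F_r\cdot\widetilde D'=e$. Let $C$ be the generic fiber of $\pi$, and put $K=k(t)$.

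\subsubsection*{Smoothness and connectedness}

The surface $X_r$ is the union of $Y-(D\cup\Sigma)$, the vertical divisors just listed, and $F_r$. By Lemma \ref{contact}(3), the morphism $\pi$ is smooth at all but finitely many points of the first set. It is also smooth at the point $F_r\cap\widetilde D'$, because it is flat and the fiber $\widetilde D'$ is smooth there. Hence it is smooth at all but finitely many points of $F_r$. The non-smooth locus therefore lies in finitely many fibers, and $C$ is smooth.

Since $\widetilde D'\simeq D'$, Lemma \ref{contact}(2) and semicontinuity give $H^0(C,\CO_C)=K$. So $C$ is geometrically connected, and $\pi$ is a pencil on $X$.

\subsubsection*{The Mordell--Weil group}

Since $\CE$ has corank one, $\Pic(X)_\QQ$ is spanned by $\CE$ and $D'$. Hence $\Pic(X_r)_\QQ$ is spanned by
$$\CE,\quad G_1,\dots,G_{r-1},\quad \widetilde D',\quad F_r.$$
All of these except $F_r$ are vertical. The restriction $\Pic(X_r)\to\Pic(C)$ is surjective, so $\Pic(C)_\QQ$ is spanned by the closed point $F_r|_C$. It follows that the group $\Pic^0(C)$ of line bundles of degree zero is torsion.

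Let $J$ be the Jacobian of $C$. The quotient $J(K)/\Pic^0(C)$ embeds in the torsion group $\Br(K)$. Therefore $J(K)\otimes\QQ=0$. If $k$ is finite, then $J(K)$ is finitely generated by the Lang--N\'eron theorem, and hence finite.

\section{Reduction of the conjectures}

In this section we complete the proof of Theorem \ref{pencil main} and deduce the remaining results.

\subsection{Preliminary results}

For a smooth projective surface $X$ over a finite field, put
$$d(X)=-\ord_{s=1}\zeta(X,s)-\rho(X).$$
We rely on the following published results.

\begin{thm}\label{known}
\begin{itemize}
\item[(1)] {\rm(\cite{Tat1,KT})} Every abelian variety $A$ over a global function field satisfies $d(A)\geq0$.
\item[(2)] {\rm(\cite{Tat1}, \cite[Thm. 2.9]{Tat2})} For a smooth projective surface $X$ over a finite field, $T^1(X)$ is equivalent to $d(X)=0$.
\item[(3)] {\rm(\cite[Thm. 4.3]{Mor}, \cite{Amb})} If $T^1$ holds for all smooth projective surfaces over finite fields of characteristic $p$, then it holds for all smooth projective varieties over finitely generated fields of characteristic $p$.
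\end{itemize}
\end{thm}

\subsubsection*{Defects of abelian varieties}

Both the analytic rank and the Mordell--Weil rank are additive in products and invariant under isogeny. They are also invariant under Weil restriction along a finite separable extension (cf. \cite{Mil1}). By Theorem \ref{known}(1), we obtain
\begin{equation}\label{monotone}
d(A)\leq d(A')\quad\text{if $A$ is an isogeny factor of $A'$.}
\end{equation}
In particular, $d(A)\leq d(A_{K'})$ for a finite separable extension $K'/K$, since $A$ is an isogeny factor of the Weil restriction of $A_{K'}$.

\subsubsection*{Defects of surfaces}

The following comparison is due to Artin--Tate \cite[\S4]{Tat1}; see also Ulmer \cite{Ulm}. We recall the proof, because we need an equality of defects, and not only their simultaneous vanishing. It uses the fact that, for a scheme $Z$ of dimension at most one over a finite field, the order of the pole of $\zeta(Z,s)$ at $s=1$ is the number of one-dimensional irreducible components of $Z$.

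\begin{lem}\label{comparison}
Let $X$ be a smooth projective surface over a finite field $k$.
\begin{itemize}
\item[(1)] The number $d(X)$ is a birational invariant.
\item[(2)] Let $\pi:X\to S$ be a morphism onto a smooth projective curve, with smooth and geometrically connected generic fiber $C$. If $J$ is the Jacobian of $C$, then $d(J)=d(X)$.
\end{itemize}
\end{lem}

\begin{proof}
Blowing up a closed point increases both the order of the pole and the Picard number by one. This gives (1).

For (2), let $U\subset S$ be the open subset over which $\pi$ is smooth. Let $b$ be the number of closed points of $S-U$, and let $m_v$ be the number of irreducible components of the fiber $X_v$. Then
$$\zeta(X,s)=\frac{\zeta(U,s)\,\zeta(U,s-1)}{L_U(J,s)}\prod_{v\notin U}\zeta(X_v,s),$$
where $L_U$ is the Euler product over $U$. The Frobenius eigenvalues in the omitted Euler factors have absolute value $1$ or $q_v^{1/2}$, so $L_U(J,s)$ and $L(J,s)$ have the same order at $s=1$. At that point, $\zeta(U,s)$, $\zeta(U,s-1)$ and $\zeta(X_v,s)$ have orders $-1$, $b-1$ and $-m_v$. Thus
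$$-\ord_{s=1}\zeta(X,s)=\ord_{s=1}L(J,s)+2+\sum_{v\notin U}(m_v-1).$$

The kernel of the surjection $\Pic(X)_\QQ\to\Pic(C)_\QQ$ is spanned by vertical divisors. By Zariski's lemma, it has dimension $1+\sum(m_v-1)$. Since $\Pic(C)$ has rank $1+\rank\,J$, we get the Shioda--Tate formula
$$\rho(X)=\rank\,J+2+\sum_{v\notin U}(m_v-1).$$
Subtracting the two formulas proves (2).
\end{proof}

\begin{lem}\label{surface}
Let $A$ be an abelian variety over a global field $K$ of characteristic $p$. There is a smooth projective surface $X$ over $\FF_p$ such that $d(X_k)\geq d(A)$ for every finite extension $k$ of $\FF_p$.
\end{lem}

\begin{proof}
Write $K$ as a finite separable extension of $\FF_p(t)$. After Weil restriction, we may assume that $K=\FF_p(t)$. Over an infinite field, every abelian variety is a quotient of a Jacobian \cite[Thm. 10.1]{Mil2}. So $A$ is an isogeny factor of the Jacobian $J_0$ of a curve over $K$.

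Let $X\to\PP^1_{\FF_p}$ be a regular projective model of this curve. Then $X$ is a smooth projective surface over $\FF_p$. By Lemma \ref{comparison} and \eqref{monotone},
$$d(X_k)=d(J_{0,k(t)})\geq d(J_0)\geq d(A).\qedhere$$
\end{proof}

\subsection{Proofs of the reductions}\label{section proofs}

\subsubsection*{Proof of Theorem \ref{pencil main} and Corollary \ref{parity main}}

Let $k$ be finite, and let $J$ be the Jacobian of the pencil on $X$ constructed in \S\ref{section one point}. Since $J(k(t))$ is finite, Lemma \ref{comparison} gives
$$\ord_{s=1}L(J,s)=d(J)=d(X).$$
This completes the proof of Theorem \ref{pencil main}.

For the corollary, let $X$ be a regular projective model of a curve with Jacobian $A$. It is a smooth projective surface over $k$. We obtain a Jacobian $J$ over $k(t)$ which has no rational point of infinite order and whose analytic rank is $d(X)=d(A)$. Under hypothesis (1) this number cannot be odd, and under hypothesis (2) it cannot be one.

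\subsubsection*{Proof of Theorem \ref{transfer main}}

Let $X$ be the surface of Lemma \ref{surface}. Part (1) follows from Theorem \ref{pencil main} applied to $X$ over $\FF_p$.

For (2), apply Theorem \ref{pencil main} to $X_{\overline\FF_p}$. The resulting pencil descends to a pencil on $X_k$ for some finite field $k$. Write its base field as $k(z)$ and its Jacobian as $J$. Then $J(\overline k(z))$ is torsion, and Lemma \ref{comparison} gives
$$\ord_{s=1}L(J,s)=d(X_k)\geq d(A).$$

It remains to move the bad places to infinity. We use the well-known \'etale covers of the affine line that go back to Abhyankar. Choose a non-constant polynomial $g\in k[z]$ such that $J$ extends to an abelian scheme over $k[z,1/g]$, and put
$$t=z+g(z)^{-p}.$$
The poles of $t$ are $z=\infty$ and the zeros of $g$, and $dt=dz$. Hence
$$\Spec k[z,1/g]\longrightarrow\Spec\FF_p[t]$$
is finite \'etale. Weil restriction along this morphism gives an abelian scheme over $\FF_p[t]$. Its generic fiber $B$ satisfies $L(B,s)=L(J,s)$. Moreover,
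$$B(\overline\FF_p(t))=J(k(z)\otimes_{\FF_p}\overline\FF_p)\simeq J(\overline k(z))^{[k:\FF_p]},$$
which is a torsion group. This proves (2).

\subsubsection*{Proof of Theorem \ref{reduction main}}

\emph{Step 1: Statements (1), (3), (4) and (5).}
Statement (1) implies (3) and (5), and (3) implies (4). Suppose that (1) fails, so that $d(A)\geq1$ for some $A$. Then $d(A^N)\geq N$ for every $N$. Theorem \ref{transfer main}(1), applied to $A^N$, gives a Jacobian over $\FF_p(t)$ with a finite Mordell--Weil group and analytic rank at least $N$. So (4) fails. Theorem \ref{transfer main}(2), applied to $A$, shows that (5) fails as well.

\medskip

\emph{Step 2: Statement (2).}
Assume (1). By Theorem \ref{pencil main}, we have $d(X)=0$ for every smooth projective surface over a finite field of characteristic $p$. Then (2) follows from parts (2) and (3) of Theorem \ref{known}. Conversely, (2) gives $d(X)=0$ for all smooth projective surfaces over $\FF_p$. This implies (1), by Lemma \ref{surface} and Theorem \ref{known}(1).

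\medskip

\emph{Step 3: Statement (6).}
Let $X\to Y$ be a birational morphism from a smooth projective surface to a normal projective surface over $\FF_p$. The contracted prime divisors form a negative configuration $\CE$, and the morphism is an isomorphism over the complement of a finite set. Hence
$$\rank\,\Cl(Y)=\rho(X)-\#\CE,\qquad
-\ord_{s=1}\zeta(Y,s)=-\ord_{s=1}\zeta(X,s)-\#\CE.$$
If $\Cl(Y)$ has rank one, it follows that the pole of $\zeta(Y,s)$ at $s=1$ has order $1+d(X)$. By resolution of singularities, (2) therefore implies (6).

Conversely, by Proposition \ref{corank} and Lemma \ref{contraction}, every smooth projective surface $X$ over $\FF_p$ has a blow-up which maps birationally onto such a $Y$. So (6) gives $d(X)=0$ for all these $X$, and (1) follows as in Step 2. This completes the proof of Theorem \ref{reduction main}.

\end{document}
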